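\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\dimh}{\dim_{\mathcal H}}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\ud}{\overline{d}}
\newcommand{\ld}{\underline{d}}
\newcommand{\supp}{\operatorname{Supp}}

\begin{document}

\title[Spectrum of stable-like occupation measures]{A short proof of the
multifractal spectrum of stable-like occupation measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seuret and Yang determined the random multifractal spectrum of the occupation
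measure of an increasing stable-like process. We give a short and
self-contained proof of their theorem. It rests on four elementary estimates
on a Poisson point process, after which the argument is deterministic. The
lower bound comes from a Cantor measure whose local dimension is bounded below
by a prescribed function, and this makes it unnecessary to keep the Cantor set
away from large jumps. The proof also gives the spectrum at the exceptional
exponents, and corrects the original formulas at countably many values.
\end{abstract}

\maketitle

\section{Introduction}

The occupation measure of a process assigns to each set the amount of time that
the trajectory passes there; see \cite{GH} for background. For an
$\alpha$-stable subordinator, Hu and Taylor \cite{HT} showed that its lower
local dimension is $\alpha$ on the whole support, while its upper local
dimension takes each value $h\in[\alpha,2\alpha]$ on a set of Hausdorff
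dimension
\[
g_\alpha(h)=\alpha\Big(\frac{2\alpha}{h}-1\Big).
\]
Seuret and Yang \cite{SY} treated the stable-like processes, which go back to
Bass \cite{Bass} and whose index depends on the current position. The spectrum
is then random: it is an upper envelope of the curves $g_\alpha$ over the
indices that the trajectory visits. The purpose of this article is to prove
this result in a simpler way.

\begin{definition}
Let $\e_0>0$ and let $\beta:\R\to[\e_0,1-\e_0]$ be Lipschitz and strictly
increasing. Let $N$ be a Poisson measure on $(0,1)^2$ with intensity
$dt\otimes dz/z^2$. The stable-like process $(\cM_t)_{t\in[0,1]}$ is the
c\`adl\`ag adapted solution of
\begin{equation}\label{sde}
\cM_t=\int_0^t\!\!\int_0^1 z^{1/\beta(\cM_{u-})}\,N(du,dz).
\end{equation}
We write $b(t)=\beta(\cM_t)$ for its index, $S$ for its set of jump times, and
$\mu(A)=\int_0^1\mathbf 1_A(\cM_t)\,dt$ for its occupation measure.
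\end{definition}

Equation \eqref{sde} has a unique solution, which is a Markov process with jump
kernel $\beta(x)u^{-1-\beta(x)}\mathbf 1_{(0,1)}(u)\,du$
\cite[Proposition 13]{BFJS}. We call \emph{edges} the points $\cM_t$ with
$t\in S\cup\{0\}$ and $\cM_{t-}$ with $t\in S\cup\{1\}$. Every other point of
$\supp\mu$ is of the form $\cM_t$ with $t\in(0,1)\setminus S$, and is a limit
of points of $\supp\mu$ from both sides.

\begin{definition}
For $x\in\supp\mu$, the local dimensions $\ldim(\mu,x)$ and $\udim(\mu,x)$ are
the lower and upper limits of $\log\mu(B(x,\rho))/\log\rho$ as
$\rho\downarrow0$, where $B(x,\rho)=(x-\rho,x+\rho)$. The upper spectra in
space and in time are
\begin{align*}
\ud_\mu(\cO,h)&=\dimh\{x\in\cO\cap\supp\mu:\ \udim(\mu,x)=h\},
  &&\cO\subset\R,\\
\ud^{\,t}_\mu(\cO,h)&=\dimh\{t\in\cO:\ \udim(\mu,\cM_t)=h\},
  &&\cO\subset(0,1).
\end{align*}
The lower spectra $\ld_\mu$ and $\ld^{\,t}_\mu$ are defined likewise from
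$\ldim$. By convention, $\dimh\emptyset=\sup\emptyset=-\infty$.
\end{definition}

We begin with the range of the local dimensions.

\begin{theo}\label{thlocal}
Almost surely, every $x\in\supp\mu$ satisfies
\[
\ldim(\mu,x)=\beta(x)\le\udim(\mu,x)\le2\beta(x),
\]
and $\udim(\mu,x)=\beta(x)$ when $x$ is an edge.
\end{theo}

The main theorem is the following.

\begin{theo}\label{thspace}
Almost surely, for every open interval $\cO\subset\R$ and every $h\ge0$, with
$A=\beta(\cO\cap\supp\mu)$,
\begin{align}
\ld_\mu(\cO,h)&=\begin{cases}0&\text{if }h\in A,\\
-\infty&\text{otherwise,}\end{cases}\label{lowspace}\\
\ud_\mu(\cO,h)&=\max\Big(\ld_\mu(\cO,h),\
\sup\big\{g_\alpha(h):\ \alpha\in A,\ h/2<\alpha<h\big\}\Big).\label{upspace}
\end{align}
\end{theo}

\begin{remark}\label{remcompare}
This is Theorems 2 and 3 of \cite{SY}, with two corrections. (We refer
throughout to the May 2016 arXiv version of that paper.)

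The upper spectrum is given there as the supremum of $g_\alpha(h)$ over
$\alpha\in\{b(t):\cM_t\in\cO\}$ with $h/2<\alpha\le h$, for $h$ outside a
finite random set $\mathcal E$. This agrees with \eqref{upspace} unless
$h=b(t)$ with $t\in S\cup\{0\}$ and $\cM_t\in\cO$. At those values the printed
formula gives $h$, which cannot be right: if $t\in S$ and
$\cO=(\cM_{t-},\infty)$, the inequality $\udim(\mu,x)\ge\beta(x)$ leaves at
most one point in the level set. The lower spectrum is given there with the
closure of $A$ in place of $A$. This adds at most two values, which come from
the endpoints of $\cO$ and whose level sets in $\cO$ are empty.

For $h\in\mathcal E$, Theorem 3 of \cite{SY} gives alternatives that depend on
the upper local dimension at the edges. Theorem \ref{thlocal} decides between
them, so no exponent is excluded in \eqref{upspace}.
\end{remark}

The time spectrum has the same form, and the same adjustments are made with
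respect to \cite{SY}.

\begin{theo}\label{thtime}
Almost surely, for every open interval $\cO\subset(0,1)$ and every $h\ge0$,
$\ld^{\,t}_\mu(\cO,h)$ is $0$ if $h\in b(\cO)$ and $-\infty$ otherwise, and
\[
\ud^{\,t}_\mu(\cO,h)=\max\Big(\ld^{\,t}_\mu(\cO,h),\
\sup\big\{2\alpha/h-1:\ \alpha\in b(\cO),\ h/2<\alpha<h\big\}\Big).
\]
\end{theo}

One passes from time to space by the uniform bounds of \cite[Theorem 6]{SY},
which we also reprove. Here $b(0-)=b(0)$.

\begin{theo}\label{thimage}
Almost surely, for every non-empty $E\subset[0,1]$,
\[
\inf_{t\in E}b(t)\cdot\dimh E\ \le\ \dimh\cM(E)\ \le\
\sup_{t\in E}b(t-)\cdot\dimh E .
\]
\end{theo}

Let us explain what is borrowed and what changes. The route through the time
spectrum is that of \cite{HT,SY}. From \cite{SY} we take the mechanism, namely
that $\mu$ is thin at $\cM_t$ when $t$ lies between two large jumps that are
close together, and the idea of prescribing the exponent by a function of time.
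We encode this mechanism in a rate $\gamma(t)$ that depends only on $N$, and
show that $\udim(\mu,\cM_t)=\gamma(t)b(t)$. Formulas of this kind are known for
the H\"older exponents of jump processes \cite{Jaffard,BFJS}.

The main task is to find many times at which $\gamma$ \emph{equals} a given
function $\Upsilon$. In \cite{SY}, as in the localized Jarn\'ik--Besicovitch
theorem of Barral and Seuret \cite{BS}, the Cantor set is built inside this
level set. One must then avoid large jumps at all intermediate scales, which
\cite{SY} achieves with random trees of jump-free intervals. We impose only
$\gamma\ge\Upsilon$, by a construction of mass transference type \cite{BV}, and
we let the contraction ratios vary so that the Cantor measure has local
dimension at least $2/\Upsilon(t)-1$ at $t$. The easy upper bound then shows
that this measure gives no mass to $\{\gamma>\Upsilon\}$. For constant
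$\Upsilon$ this last step is classical, as recalled in the introduction of
\cite{BS}; our point is that it can be localized.

The trees are therefore not needed, and neither is a separate construction for
$\Upsilon\equiv2$. We also do without three results quoted in \cite{SY}: the
theorem of Hu and Taylor, the uniform dimension theorem for stable
subordinators, and the estimate on compensated Poisson integrals from
\cite{Yang}.

Section \ref{secprelim} contains all the probability. Theorem \ref{thlocal} is
proved in Section \ref{seclocal}. Section \ref{sectime} derives Theorem
\ref{thtime} from a general statement on $\gamma$, which is proved in Section
\ref{secgeneral}. Theorems \ref{thimage} and \ref{thspace} are proved in
Section \ref{secspace}.

\section{Preliminaries}\label{secprelim}

Almost surely, the atoms of $N$ can be written $(u,Z_u)$, $u\in S$, the set $S$
is dense in $[0,1]$, and finitely many of the \emph{marks} $Z_u$ exceed any
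given positive level. Thus
\[
\cM_t=\sum_{u\in S,\ u\le t}Z_u^{1/b(u-)},
\]
and $\cM$ and $b$ are strictly increasing, c\`adl\`ag, and continuous off $S$.
Let $Z(I)$ be the largest mark of a jump in the interval $I$. Put
\[
Z^+(t,r)=Z\big((t,t+r)\big),\qquad Z^-(t,r)=Z\big((t-r,t)\big),\qquad
W=\min(Z^+,Z^-).
\]
These tend to $0$ with $r$. For $t\in(0,1)$, define
\[
\gamma(t)=\limsup_{r\downarrow0}\frac{\log r}{\log W(t,r)} .
\]

Let $\cQ_n$ be the family of closed triadic intervals of length $3^{-n}$ in
$[0,1]$. Recall that Hausdorff dimension can be computed with covers by such
intervals. We use the Mecke formula \cite[Chapter 4]{LP} in its simplest form:
the expected sum of a non-negative measurable function over the $k$-tuples of
distinct atoms of $N$ is its integral against the $k$-th power of the
intensity.

The first lemma controls the small jumps.

\begin{lem}\label{lemsmall}
Almost surely, there is $C$ such that for all $n\ge1$, each $Q\in\cQ_n$
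contains at most $Cn$ jumps with mark at least $|Q|$. Moreover, for $1<q<p$
there is $C_{p,q}$ such that for all intervals $I\subset[0,1]$ and all
$w\in(0,1]$ with $|I|\le w$,
\begin{equation}\label{small}
\sum_{u\in S\cap I,\ Z_u\le w}Z_u^p\le C_{p,q}\,w^q .
\end{equation}
\end{lem}

\begin{proof}
The number of such jumps in $Q$ is Poisson with mean at most $1$, so it is at
least $n$ with probability at most $1/n!$. As $\sum3^n/n!<\infty$, the
Borel--Cantelli lemma gives the first claim.

Group the marks in \eqref{small} into the ranges $(3^{-n},3^{1-n}]$, where
$3^{-n}<w$. For such $n$, at most $3^{n+1}w$ intervals of $\cQ_n$ are needed to
cover $I$. So the sum is at most
\[
\sum_{n:\,3^{-n}<w}3^{n+1}w\cdot Cn\cdot3^{(1-n)p}
\le3^{p+1}Cw^q\sum_{n\ge1}n3^{-n(p-q)}.\qedhere
\]
\end{proof}

The next two lemmas describe pairs of large jumps, from below and from above.

\begin{lem}\label{lemmany}
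Almost surely, there is $n_0$ with the following property. For all
$m\ge n\ge n_0$, the interior of each $Q\in\cQ_n$ contains an interval
$Q'\in\cQ_{m+1}$ such that
\begin{equation}\label{double}
W(t,3^{-m})\ge m^{-2}\,3^{-(n+m)/2}\qquad\text{for all }t\in Q'.
\end{equation}
Moreover, for every $\e>0$, all sufficiently short intervals $I\subset[0,1]$
satisfy
\begin{equation}\label{nogap}
Z(I)\ge|I|^{1+\e}.
\end{equation}
\end{lem}

\begin{proof}
Let $m\ge n\ge3$, let $z$ be the right side of \eqref{double}, and put
$L=3^{m-n}$ and $a=m^2/6\ge1$. Call $R\in\cQ_m$ good if the interiors of its
first and last thirds both contain a jump with mark at least $z$. In each third
the number of such jumps is Poisson with mean
$\lambda=3^{-m-1}(z^{-1}-1)\ge a/\sqrt L$. So $R$ is not good with probability
\[
e^{-\lambda}(2-e^{-\lambda})\le e^{-\lambda}(1+\lambda)
=\exp\Big(-\int_0^\lambda\frac{x\,dx}{1+x}\Big)
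\le\exp\Big(-\frac{\lambda^2}{2+2\lambda}\Big).
\]
By independence, the probability that none of the $L$ intervals of $\cQ_m$ in
$Q$ is good is at most $\exp(-a^2/(2+2a))\le e^{-m^2/24}$. Since
$\sum_m\sum_{n\le m}3^ne^{-m^2/24}<\infty$, almost surely this happens for
finitely many triples $(n,m,Q)$. Take for $Q'$ the middle third of a good
interval.

A short interval $I$ contains some $Q\in\cQ_n$ with $|Q|\ge|I|/9$. By the case
$m=n$, $Q$ contains a jump with mark at least $n^{-2}3^{-n}$. This gives
\eqref{nogap}.
\end{proof}

For $\theta>0$, let $\cP_\theta$ be the family of intervals $(u,v)$ with
$u<v$ in $S$ and $\min(Z_u,Z_v)\ge(v-u)^\theta$.

\begin{lem}\label{lemfew}
Almost surely, $\sum_{I\in\cP_\theta}|I|^\sigma<\infty$ for all rationals
$\theta>0$ and $\sigma\ge0$ with $\sigma>2\theta-1$. Every $t$ with
$\gamma(t)>1/\theta$ lies in arbitrarily short intervals of $\cP_\theta$.
In particular, $\gamma\le2$ on $(0,1)$.
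\end{lem}

\begin{proof}
By the Mecke formula, the sum has expectation at most
$\int_0^1w^{\sigma-2\theta}dw<\infty$. If $\gamma(t)>1/\theta$, there are
arbitrarily small $r$ with $W(t,r)\ge(2r)^\theta$. For these $r$, the jumps with
the largest marks in $(t-r,t)$ and in $(t,t+r)$ bound an interval of
$\cP_\theta$. Finally, taking $\sigma=0$ shows that $\cP_\theta$ is finite for
$\theta<1/2$, so that $\gamma\le1/\theta$ for all such $\theta$.
\end{proof}

The last lemma says that no time sees unusually large jumps at all small
scales.

\begin{lem}\label{lemchain}
Almost surely:
\begin{enumerate}
\item $\liminf_{r\downarrow0}\log r/\log Z^+(t,r)=1$ for every $t\in[0,1)$;
\item $Z^+(t,r)=r^{1+o(1)}$ for every $t\in S\cup\{0\}$, and
$Z^-(t,r)=r^{1+o(1)}$ for every $t\in S\cup\{1\}$, as $r\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a rational $\theta\in(0,1)$. By \eqref{nogap}, it suffices to prove that
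$Z^\pm(t,r)<r^\theta$ for some arbitrarily small $r$ in case (1), and for all
small $r$ in case (2).

Choose $\delta>0$ with $\kappa:=2\int_0^\delta w^{-\theta}dw<1$. A \emph{chain}
of length $k$ from $u_0$ is a sequence of distinct points $u_0,u_1,\dots,u_k$
such that, for $1\le j\le k$,
\[
u_j\in S,\qquad|u_j-u_{j-1}|\le\delta,\qquad Z_{u_j}\ge|u_j-u_{j-1}|^\theta .
\]
By the Mecke formula, the expected number of chains of length $k$ from a fixed
point is at most $\kappa^k$. The expected number from all the jumps with mark
at least $z$ is at most $\kappa^k/z$. Summing over $k$, we see that almost
surely only finitely many chains start from each point of $S\cup\{0,1\}$.

If $Z^\pm(t,r)\ge r^\theta$ for arbitrarily small $r$, infinitely many chains
of length one start from $t$. This proves (2).

Suppose that $Z^+(t,r)\ge r^\theta$ for all $r\le r_0$, where $r_0\le\delta$.
Pick $u_0\in S\cap(t,t+r_0)$, and let $u_j$ be the jump with the largest mark
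in $(t,u_{j-1})$. Then $Z_{u_j}\ge(u_{j-1}-t)^\theta\ge(u_{j-1}-u_j)^\theta$,
so chains of every length start from $u_0$. This contradiction proves (1).
\end{proof}

From now on we fix a realization for which these four lemmas hold. No further
null set is removed, so all statements below hold simultaneously for all sets,
exponents and functions.

\section{Local dimensions: proof of Theorem \ref{thlocal}}\label{seclocal}

We prove Theorem \ref{thlocal} together with the following identity.

\begin{pro}\label{prodim}
For every $t\in(0,1)$, $\udim(\mu,\cM_t)=\gamma(t)\,b(t)$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thlocal} and Proposition \ref{prodim}]
Fix $t$, and put $D^+(r)=\cM_{(t+r)-}-\cM_t$ if $t<1$ and
$D^-(r)=\cM_{t-}-\cM_{t-r}$ if $t>0$. We claim that, as $r\downarrow0$,
\begin{equation}\label{incr}
D^+(r)=Z^+(t,r)^{1/b(t)+o(1)},\qquad D^-(r)=Z^-(t,r)^{1/b(t-)+o(1)}.
\end{equation}
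Indeed, let $1<q<p<1/b(t)<p'$ and $\e>0$, and write $Z=Z^+(t,r)$. For small $r$
we have $p\le1/b(u-)\le p'$ for all $u\in(t,t+r)$. By \eqref{small} with
$w=\max(Z,r)$, and then \eqref{nogap},
\[
Z^{p'}\le D^+(r)\le C_{p,q}\max(Z,r)^q\le C_{p,q}Z^{q/(1+\e)}.
\]
Letting $q,p'\to1/b(t)$ and $\e\to0$ gives the first formula. The second is
proved in the same way.

Now let $x\in\supp\mu$. Define a function $D$ as follows:
\begin{itemize}
\item $D=D^+$ if $x=\cM_t$ with $t\in S\cup\{0\}$;
\item $D=D^-$ if $x=\cM_{t-}$ with $t\in S\cup\{1\}$;
\item $D=\min(D^+,D^-)$ if $x=\cM_t$ with $t\in(0,1)\setminus S$.
\end{itemize}
In the first two cases, a small ball around $x$ is visited on one side of $t$
only. So in all cases, since $\cM$ is increasing, for small $r$ and $\rho$,
\[
D(r)<\rho\ \Longrightarrow\ \mu(B(x,\rho))\ge r,\qquad
D(r)\ge\rho\ \Longrightarrow\ \mu(B(x,\rho))\le2r .
\]
Take $\rho=r^{1/a}$ with $a>0$. Then $\mu(B(x,\rho))\ge\rho^a$ when
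$\log r/\log D(r)<a$, and $\mu(B(x,\rho))\le2\rho^a$ otherwise. As $a$ is
arbitrary, $\ldim(\mu,x)$ and $\udim(\mu,x)$ are the lower and upper limits of
$\log r/\log D(r)$.

If $x$ is an edge, both limits equal $\beta(x)$ by \eqref{incr} and Lemma
\ref{lemchain}(2). That lemma also gives $\gamma(t)=1$ for $t\in S$, which
proves the proposition at jump times.

Otherwise $b(t-)=b(t)=\beta(x)$, and \eqref{incr} gives
$D(r)=W(t,r)^{1/b(t)+o(1)}$. Hence $\udim(\mu,x)=\gamma(t)b(t)$, which is at
most $2\beta(x)$ by Lemma \ref{lemfew}. The lower limit of
$\log r/\log W(t,r)$ is at least $1$ by \eqref{nogap}, and at most $1$ by Lemma
\ref{lemchain}(1), since $W\le Z^+$. Hence $\ldim(\mu,x)=\beta(x)$.
\end{proof}

Since $\beta$ and $b$ are injective, the level sets of the lower local
dimension have at most one point. This proves \eqref{lowspace} and the first
assertion of Theorem \ref{thtime}.

\section{A general result, and the time spectrum (Theorem \ref{thtime})}
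\label{sectime}

By Proposition \ref{prodim}, the next statement contains Theorem 7 of
\cite{SY}, where $\Upsilon$ is assumed non-increasing.

\begin{theo}\label{thgeneral}
For every non-empty open interval $\cO\subset(0,1)$ and every c\`adl\`ag
function $\Upsilon:\cO\to[1,2]$,
\[
\dimh\{t\in\cO:\gamma(t)=\Upsilon(t)\}
=\dimh\{t\in\cO:\gamma(t)\ge\inf\Upsilon\}=\frac2{\inf\Upsilon}-1 .
\]
\end{theo}

Let $J\subset(0,1)$ be a non-empty open interval on which $h/2<b<h$. Applying
Theorem \ref{thgeneral} to $\Upsilon=h/b$ gives
\begin{equation}\label{timeJ}
\dimh\{t\in J:\ \udim(\mu,\cM_t)=h\}=\frac2h\,\sup_Jb-1>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thtime}]
By Theorem \ref{thlocal}, $\udim(\mu,\cM_t)=h$ forces $h/2\le b(t)\le h$.
Consider the interval $I=\{t\in\cO:h/2<b(t)<h\}$.

Suppose that $I\neq\emptyset$. By right-continuity, its interior $J$ is
non-empty and $\sup_Jb=\sup_Ib$. The level set has finitely many points outside
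$J$, so \eqref{timeJ} gives the result.

Suppose that $I=\emptyset$. No $t\in\cO$ has $b(t)=h/2$, since the times just
after $t$ would lie in $I$. If $t\in\cO$ and $b(t)=h$, then $t\in S$, since
otherwise the times just before $t$ would lie in $I$. Then $\cM_t$ is an edge
and $\udim(\mu,\cM_t)=h$. So the upper and lower level sets coincide.
\end{proof}

\section{Proof of Theorem \ref{thgeneral}}\label{secgeneral}

\subsection{Upper bound}
Let $c\in[1,2]$, and take rationals $\theta>1/c$ and $\sigma>2\theta-1$. By
Lemma \ref{lemfew}, for every $\eta>0$ the intervals of $\cP_\theta$ shorter
than $\eta$ cover $\{\gamma\ge c\}$, and the sum of their $\sigma$-th powers is
bounded independently of $\eta$. Letting $\theta\to1/c$ and $\sigma\to2/c-1$,
we get
\begin{equation}\label{upper}
\dimh\{t\in(0,1):\gamma(t)\ge c\}\le2/c-1 .
\end{equation}

\subsection{Lower bound: construction of the Cantor measure}
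Put $s=2/\Upsilon-1$, a c\`adl\`ag function with values in $[0,1]$, and fix a
triadic interval $K_0\subset\cO$. We will prove that
\begin{equation}\label{goal}
\dimh\{t\in K_0:\gamma(t)=\Upsilon(t)\}\ge\inf_{K_0}s .
\end{equation}
By right-continuity, $K_0$ can be chosen so that $\inf_{K_0}s$ is arbitrarily
close to $\sup_\cO s$. So \eqref{upper} and \eqref{goal} imply the theorem.

Let $\nu_0$ be the uniform probability measure on $K_0$, and let $n_0$ be as in
Lemma \ref{lemmany}. Suppose that $K_{k-1}$ is a finite union of triadic
intervals, carrying a probability measure $\nu_{k-1}$ with bounded density.
Choose $n_k>n_{k-1}$ so large that $K_{k-1}$ is a union of intervals
$Q\in\cQ_{n_k}$ and
\begin{equation}\label{density}
\text{the density of $\nu_{k-1}$ is at most }3^{n_k/k}.
\end{equation}
For each of these intervals $Q$, with left endpoint $a$, apply Lemma
\ref{lemmany} with
\[
n=n_k,\qquad m=\Big\lceil\frac{n_k}{\max(s(a),1/k)}\Big\rceil\ge n_k .
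\]
It gives an interval $Q'\subset Q$. Let $K_k$ be the union of the $Q'$, and
define $\nu_k$ by spreading the mass $\nu_{k-1}(Q)$ uniformly over $Q'$.

A subsequence of $(\nu_k)$ converges weakly to a probability measure $\nu$ on
$K=\bigcap_kK_k$. Each $Q'$ lies in the interior of $Q$, so $K$ contains no
endpoint of a triadic interval. The steps after the $k$-th do not change the
mass of any interval of $\cQ_{n_{k+1}}$. Hence
\begin{equation}\label{stable}
\nu(R)=\nu_k(R)\qquad\text{for }R\in\cQ_j,\ j\le n_{k+1}.
\end{equation}
By \eqref{density} and \eqref{stable}, $\nu(Q)\le|Q|^{1-1/k}$ for
$Q\in\cQ_{n_k}$, so $\nu$ has no atom. As $\Upsilon$ has countably many
discontinuities, the set $K^*$ of points of $K$ where $\Upsilon$ is continuous
has full $\nu$-measure.

\subsection{Properties of the Cantor measure}

\begin{lem}\label{lemcantor}
\begin{enumerate}
\item $\gamma(t)\ge\Upsilon(t)$ for every $t\in K^*$.
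\item Every $A\subset K^*$ with $\dimh A<\inf_As$ is $\nu$-negligible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t\in K^*$. Let $Q_k\supset Q_k'\ni t$ be the intervals used at step $k$,
of lengths $3^{-n_k}$ and $3^{-m_k-1}$, and put $\sigma_k=n_k/(m_k+1)<1$. Since
$s$ is continuous at $t$, both $n_k/m_k$ and $\sigma_k$ tend to $s(t)$.

For $r=3^{-m_k}$, \eqref{double} gives
$W(t,r)\ge r^{(1+s(t))/2+o(1)}=r^{1/\Upsilon(t)+o(1)}$ as $k\to\infty$. This
proves (1).

Let $R_j(t)$ be the interval of $\cQ_j$ containing $t$. If $n_k\le j<n_{k+1}$,
then $R=R_j(t)$ is contained in $Q_k$. Using \eqref{stable}, \eqref{density}
and $|Q_k'|^{\sigma_k}=|Q_k|$, we obtain
\begin{align*}
\nu(R)&\le\nu_{k-1}(Q_k)\min\Big(1,\frac{|R|}{|Q_k'|}\Big)
\le3^{n_k/k}|Q_k|\Big(\frac{|R|}{|Q_k'|}\Big)^{\sigma_k}\\
&=3^{n_k/k}|R|^{\sigma_k}\le|R|^{\sigma_k-1/k}.
\end{align*}
So for every $\sigma<s(t)$, we have $\nu(R_j(t))\le|R_j(t)|^\sigma$ for all
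large $j$.

Assertion (2) now follows by the argument of Billingsley's lemma
\cite[Section 1.4]{BP}. Take $\sigma>0$ with $\dimh A<\sigma<\inf_As$. Then $A$
is the union of the sets $A_i$ of those $t\in A$ for which the last inequality
holds for all $j\ge i$. Each $A_i$ can be covered by triadic intervals $R$ that
meet it and have length at most $3^{-i}$, with $\sum|R|^\sigma$ arbitrarily
small. Since $\sum\nu(R)\le\sum|R|^\sigma$, the set $A_i$ is negligible.
\end{proof}

\subsection{Conclusion}
Since $\gamma\le2$, the set $\{t\in K^*:\gamma(t)>\Upsilon(t)\}$ is the union,
over the rationals $1<c<c'\le2$, of the sets
\[
\{t\in K^*:\ \Upsilon(t)<c,\ \gamma(t)\ge c'\}.
\]
On such a set $s>2/c-1$, while its dimension is at most $2/c'-1$ by
\eqref{upper}. It is therefore $\nu$-negligible by Lemma \ref{lemcantor}(2).
Together with Lemma \ref{lemcantor}(1), this shows that
$F=\{t\in K^*:\gamma(t)=\Upsilon(t)\}$ has full $\nu$-measure. In particular
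$F\ne\emptyset$, and Lemma \ref{lemcantor}(2) gives
$\dimh F\ge\inf_Fs\ge\inf_{K_0}s$. This is \eqref{goal}.\qed

\section{Space spectrum: proof of Theorem \ref{thspace}}\label{secspace}

\subsection{Dimension of images}
The upper bound below is a covering argument in the manner of Hawkes and Pruitt
\cite{HP}.

\begin{proof}[Proof of Theorem \ref{thimage}]
We may assume that $E$ is infinite. Put $\alpha=\inf_Eb(t)$,
$\alpha'=\sup_Eb(t-)$ and $I=(\inf E,\sup E)$. By monotonicity,
$\alpha\le b(u-)\le\alpha'<1$ for all $u\in I$. Replacing $E$ by $E\cap I$
removes at most two points and changes neither dimension.

Let $\e>0$. If $u<v$ in $I$ are close enough, \eqref{nogap} gives
\[
\cM_v-\cM_u\ge Z\big((u,v)\big)^{1/\alpha}\ge(v-u)^{(1+\e)/\alpha}.
\]
So $I$ splits into finitely many intervals, on the image of each of which
$\cM^{-1}$ is H\"older with exponent $\alpha/(1+\e)$. Letting $\e\to0$ yields
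$\dimh\cM(E)\ge\alpha\dimh E$.

Now let $1<q<1/\alpha'$ and $\dimh E<\sigma<\sigma'$. Given $Q\in\cQ_n$, split
$Q\cap I$ into subintervals by starting a new one at each jump with mark larger
than $|Q|$. By Lemma \ref{lemsmall} there are at most $Cn+1$ pieces, and the
image of each has diameter at most $C'|Q|^q$, where $C'=C_{1/\alpha',q}$. For
large $n$,
\[
(Cn+1)\big(C'|Q|^q\big)^{\sigma'/q}\le|Q|^\sigma .
\]
Apply this to arbitrarily fine triadic covers of $E$ with
$\sum|Q|^\sigma\le1$. We get $\dimh\cM(E)\le\sigma'/q$, and it remains to let
$\sigma'\to\dimh E$ and $q\to1/\alpha'$.
\end{proof}

\subsection{Proof of Theorem \ref{thspace}}
Formula \eqref{lowspace} was proved in Section \ref{seclocal}. For
\eqref{upspace}, we may assume that $h>0$. Let $X$ be the set of
$x\in\cO\cap\supp\mu$ with $\udim(\mu,x)=h$. By Theorem \ref{thlocal},
$h/2\le\beta\le h$ on $X$. Consider the open interval
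\[
U=\{x\in\cO:\ h/2<\beta(x)<h\}.
\]

\smallskip
\noindent\textbf{First case: $U\cap\supp\mu=\emptyset$.} The supremum in
\eqref{upspace} is $-\infty$. A point $x\in\cO\cap\supp\mu$ with
$h/2\le\beta(x)\le h$ is then an endpoint of $U$, and $U\neq\emptyset$ because
$\beta$ is continuous and strictly increasing. So $x$ is isolated in $\supp\mu$
on one side. It is thus an edge, and $\udim(\mu,x)=\beta(x)$. Hence the upper
and lower level sets coincide, which is \eqref{upspace}.

\smallskip
\noindent\textbf{Second case: $U\cap\supp\mu\neq\emptyset$.} Let $J$ be the
interior of the interval $\{t:\cM_t\in U\}$. It has length $\mu(U)>0$, and
$\cM(J)$ is dense in $U\cap\supp\mu$. Therefore
\[
\alpha^*:=\sup_Jb=\sup\{\alpha\in A:\ h/2<\alpha<h\}.
\]
As $g_\alpha(h)$ is continuous and increasing in $\alpha>h/2$, the right side
of \eqref{upspace} equals $g_{\alpha^*}(h)>0$.

Put $E=\{t\in J:\udim(\mu,\cM_t)=h\}$. The sets $X$ and $\cM(E)$ differ by a
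countable set. Let $J'\subset J$ be any non-empty open interval with the same
right endpoint as $J$. Since $b$ is increasing, \eqref{timeJ} gives
\[
\dimh(E\cap J')=\dimh E=\frac{2\alpha^*}h-1 .
\]
Theorem \ref{thimage}, applied to $E\cap J'$ and to $E$, yields
\[
\inf_{J'}b\cdot\Big(\frac{2\alpha^*}h-1\Big)\le\dimh\cM(E)
\le\alpha^*\Big(\frac{2\alpha^*}h-1\Big).
\]
As $J'$ shrinks, $\inf_{J'}b$ tends to $\alpha^*$. Hence
$\dimh X=g_{\alpha^*}(h)$.\qed

\end{document}
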